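\documentclass[11pt,a4paper]{article}
\title{Families of $G$-Constellations and Their Divisors of Zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\gsl}{SL}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmpl}[defn]{Example}
\newtheorem*{remark*}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a resolution of $\C^n/G$, with $G \subset \gl_n(\C)$ finite
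and abelian. Logvinenko classified the natural families of
$G$-constellations on $Y$ by sets of rational Weil divisors, and deduced
that they fall into finitely many equivalence classes.

A short and elementary proof of his theorem is given. One monomial is
fixed in each weight. The divisors along which these monomials vanish on
the invariant part of a family form a complete invariant of its
equivalence class, and each is bounded by the divisor of a fixed regular
function. This gives finiteness at once, and the classifying divisors
are obtained by a change of variable.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction} \label{section-intro}

For a finite group $G \subset \gl_n(\C)$, a $G$-constellation is a
$G$-equivariant module over $R = \C[x_1,\dots,x_n]$ which affords the
regular representation of $G$. The basic examples are the coordinate
rings of $G$-clusters. When $G \subset \gsl_3(\C)$, the moduli space of
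$G$-clusters is a crepant resolution of $\C^3/G$. This is due to Nakamura
\cite{Nak01} for abelian $G$ and to Bridgeland, King and Reid
\cite{BKR01} in general. In the abelian case Craw and Ishii \cite{CI04}
obtained every projective crepant resolution as a moduli space of stable
$G$-constellations.

Logvinenko \cite{Log03} posed the opposite problem. Take $G \subset
\gl_n(\C)$ abelian and fix any resolution $Y$ of $X = \C^n/G$:
\begin{align*}
\xymatrix{
Y \ar[dr]_{\pi} & & \C^n \ar[dl]^{q} \\
& X &
}
\end{align*}
He asked for all the families of $G$-constellations on $Y$ with generic
fibre $K(\C^n)$, which he called \emph{deformations of the generic
orbit}, and answered in terms of certain $\mathbb{Q}$-divisors, the
\emph{$G$-Weil divisors}. The answer has been applied to the derived
McKay correspondence \cite{Log08a}, \cite{CL09} and to moduli
descriptions of crepant resolutions \cite{Yam22}.

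The proof in \cite{Log03} needs three preparations. The first is a theory
of $G$-Cartier divisors, which are compared with $G$-Weil divisors and
with equivariant line bundles (Propositions 2.8 and 2.9 there). The
second is a description of all isomorphisms between two families (Lemma
4.2 and Corollary 4.3). The third, on which finiteness rests, is a study
of the height one primes in the extension $R^G \subset R$ and of the
ramification of $q$ (Propositions 2.10 and 2.11, Corollaries 2.12 and
2.14). The only other proof known to us is the reworking in
\cite{Log08b}, which has the same plan. It starts from a condition on
supports, passes to the generic fibre by the Skolem--Noether theorem for
Azumaya algebras, and compares the two kinds of divisor using purity of
the branch locus and the simple connectedness of $Y$.

In this paper all three preparations are replaced by one observation.
Fix a monomial $m_\chi$ of each weight $\chi \in G^\vee$. A family is a
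sum of line bundles $\cF_\chi$, one of each weight. If $h_\chi$ are their
local generators and $\chi_0$ is the trivial character, then
\begin{align*}
m_\chi h_{\chi_0} = a\, h_\chi, \qquad
m_{\chi^{-1}} h_\chi = b\, h_{\chi_0}
\end{align*}
for some regular functions $a$ and $b$. The local divisors $\divr(a)$
patch to an ordinary effective divisor $Z_\chi$, which is unaffected by
isomorphisms and by twists. The first equation rebuilds the family from
$\cF_{\chi_0}$ and the $Z_\chi$. The two together say that $a$ divides
the fixed function $m_\chi m_{\chi^{-1}}$, so there are finitely many
possibilities for $Z_\chi$. Finiteness is thus proved first, before any
fractional divisor has been defined. The substitution
$D_\chi = D_{\chi_0} + (m_\chi) - Z_\chi$ then leads to the full result
(Theorem \ref{theorem-classification}), in which $\rho(f)$ denotes the
weight of $f$:

\begin{theorem*}[Logvinenko]
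Let $G \subset \gl_n(\C)$ be finite and abelian, and let $Y$ be a
resolution of $\C^n/G$. The assignment
$\{D_\chi\} \mapsto \bigoplus_\chi \cL(-D_\chi)$ is a bijection from the
sets $\{D_\chi\}_{\chi \in G^\vee}$, with $D_\chi$ a $\chi$-Weil divisor
and
\begin{align*}
D_\chi + (f) - D_{\chi\rho(f)} \geq 0
\end{align*}
for every $\chi$ and every non-zero homogeneous $f \in R$, to the
isomorphism classes of deformations of the generic orbit across $Y$.

Exactly one family in each equivalence class has $D_{\chi_0} = 0$, and
for this family
\begin{align*}
M_\chi \geq D_\chi \geq -M_{\chi^{-1}}, \qquad \text{where} \quad
M_\chi = \sum_P \Bigl( \min_{0 \neq f \in R_\chi} v_P(f) \Bigr) P.
\end{align*}
There are finitely many equivalence classes.
\end{theorem*}

The definitions below, apart from that of $Z_\chi$, are Logvinenko's. So
are three short steps which we keep and prove again: the embedding of a
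family into $K(\C^n)$ and the computations in Lemmas \ref{lemma-reductor}
and \ref{lemma-bounds}. The divisors of zeroes of the maps $x_i$ between
the $\cF_\chi$ occur in \cite[\S4.6]{Log08a} and \cite{CL09}, where they
are calculated from the classification. Our contribution is to argue in
the other direction, from divisors of zeroes to the classification. We
also note that, at a single prime divisor, the inequalities above have
the same form as Plesken's conditions for a lattice to be stable under a
graduated order \cite{Ple83}, \cite[\S2]{EHNSS22}. That theory is not
used here, and the only results we quote are textbook facts about
divisors.

Section \ref{section-families} fixes the notation, Section
\ref{section-zeroes} contains the main argument, and Section
\ref{section-classification} translates it into $G$-Weil divisors.
Proposition \ref{prps-gnat}, the example and the remarks are not needed
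for the theorem. Among other things, they recover the version of it given
in \cite{Log08b}.

\section{Families over a Resolution} \label{section-families}

\subsection{Weights and Monomials}

Throughout, $G \subset \gl_n(\C)$ is abelian of order $N$ and acts
diagonally in the coordinates $x_1,\dots,x_n$. It acts on functions by
$(g.f)(v) = f(g^{-1}v)$. Of the resolution $\pi\colon Y \to X$ we use
only that $Y$ is a smooth variety and $\pi$ a birational morphism. Thus
the function field of $Y$ is $K = K(\C^n)^G$, and the elements of $R^G$
are regular on $Y$.

We need the following facts about a smooth variety
(\cite{Har77}, II.6.3A, II.6.11 and II.6.13). A function $u \in K^*$ is
regular on an open set if and only if $\divr(u) \geq 0$ there. The map
$E \mapsto \cO_Y(E)$ is a bijection from Weil divisors to invertible
subsheaves of the constant sheaf $K$, and takes sums to products. Two
such subsheaves are isomorphic if and only if their divisors are linearly
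equivalent.

An element $s$ of a $G$-module is \emph{homogeneous of weight}
$\rho(s) = \chi \in G^\vee$ if $g.s = \chi(g^{-1})s$ for all $g \in G$.
The weight $\chi$ parts of $R$ and $K(\C^n)$ are written $R_\chi$ and
$K_\chi$.

\begin{lemma} \label{lemma-monomials}
Every $R_\chi$ contains a monomial.
\end{lemma}

\begin{proof}
The weights of monomials form a submonoid, hence a subgroup, of the
finite group $G^\vee$. An element of $G$ killed by this subgroup fixes
every $x_i$, so it is the identity. Therefore the subgroup is all of
$G^\vee$.
\end{proof}

Fix monomials $m_\chi \in R_\chi$, with $m_{\chi_0} = 1$. A ratio of two
functions of equal weight is invariant, so
\begin{align} \label{eqn-decomposition}
K(\C^n) = \bigoplus_\chi K_\chi, \qquad K_\chi = K m_\chi.
\end{align}

\subsection{The Generic Fibre}

\begin{defn}[\cite{Log03}] \label{defn-family}
A \emph{family of $G$-constellations} on $Y$ is a locally free sheaf
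$\cF$ with $\cO_Y$-linear actions of $G$ and $R$, such that
$g.(f.s) = (g.f).(g.s)$ and every fibre affords the regular
representation. Two families are \emph{equivalent} if one is
$(G,R)$-equivariantly isomorphic to a twist of the other by an invertible
sheaf.

A \emph{deformation of the generic orbit}, or \emph{deformation} for
short, is a family together with a $K$-linear $(G,R)$-equivariant
isomorphism $\iota$ from its generic fibre to $K(\C^n)$. Isomorphisms of
deformations are required to commute with $\iota$, while equivalences are
not.
\end{defn}

Each character occurs once in the regular representation, so a family is
the direct sum of invertible sheaves $\cF_\chi$ of weight $\chi$. A
section of a locally free sheaf on $Y$ is determined by its generic
value, so $\iota$ embeds a deformation into the constant sheaf $K(\C^n)$.
Two deformations are isomorphic exactly when their images agree. We may
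therefore regard a deformation as a subsheaf
\begin{align} \label{eqn-subsheaf}
\cF = \bigoplus_\chi \cF_\chi \subset K(\C^n), \qquad
\cF_\chi \subset K_\chi \text{ invertible}, \qquad R\,\cF \subset \cF.
\end{align}
Conversely, any such subsheaf is a deformation: its fibres contain each
character once, and its generic fibre is $K(\C^n)$ by
\eqref{eqn-decomposition}.

In \cite{Log08b} the theorem is stated for \emph{gnat-families}, those
with $q(\supp \cF_{|y}) = \{\pi(y)\}$ for all closed points $y \in Y$,
and these are shown to be the same objects. For abelian $G$ this can be
seen directly.

\begin{prps} \label{prps-gnat}
A family is a gnat-family if and only if it admits an isomorphism $\iota$
as in Definition \ref{defn-family}.
\end{prps}

\begin{proof}
Each $f \in R^G$ acts on the invertible sheaf $\cF_\chi$ by a regular
function $f_\chi$. The set $q(\supp \cF_{|y})$ is the support of
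$\cF_{|y}$ as an $R^G$-module, so it consists of the points
$f \mapsto f_\chi(y)$ of $X$, for $\chi \in G^\vee$. As $Y$ is reduced,
$\cF$ is a gnat-family if and only if $f_\chi = \pi^* f$ for all $f$ and
$\chi$. If $\iota$ exists, this holds generically and hence everywhere.

Conversely, suppose that it holds. Then the non-zero invariants act
invertibly on the generic fibre $V$. Inverting them in $R$ gives
$K(\C^n)$, because any $f \in R$ divides $\prod_g g.f$. So the
$K$-vector space structure of $V$ extends to one over $K(\C^n)$. For a
non-zero invariant $s \in V$, the map $K(\C^n) \to V$, $h \mapsto hs$, is
$(G,R)$-equivariant and injective. Both sides have dimension $N$ over
$K$, so it has an inverse $\iota$.
\end{proof}

\section{Divisors of Zeroes} \label{section-zeroes}

A non-zero morphism of invertible sheaves is given, in local generators,
by a non-zero regular function $a$. Changing the generators multiplies
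$a$ by a unit. Hence the divisors $\divr(a)$ patch to an effective Weil
divisor on $Y$, the \emph{divisor of zeroes} of the morphism.

\begin{defn}
For a deformation $\cF$, let $Z_\chi = Z_\chi(\cF)$ be the divisor of
zeroes of the multiplication map
$m_\chi\colon \cF_{\chi_0} \to \cF_\chi$.
\end{defn}

\begin{prps} \label{prps-zeroes}
Let $\cF \subset K(\C^n)$ be a deformation. Then:
\begin{enumerate}
\item \label{item-rebuild}
$\cF_\chi = m_\chi\, \cO_Y(Z_\chi)\, \cF_{\chi_0}$, the product being
taken in $K(\C^n)$.
\item \label{item-bound}
$0 \leq Z_\chi \leq \divr(m_\chi m_{\chi^{-1}})$.
\item \label{item-invariant}
For a second deformation $\cF'$, the following are equivalent: $\cF'$ is
equivalent to $\cF$; it is locally isomorphic to $\cF$ as a family;
$Z_\chi(\cF') = Z_\chi(\cF)$ for all $\chi$.
\end{enumerate}
\end{prps}

\begin{proof}
Work on an open set where $\cF_{\chi_0}$ and $\cF_\chi$ have generators
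$h_{\chi_0}$ and $h_\chi$. Since $R\,\cF \subset \cF$, there are non-zero
regular functions $a$ and $b$ with
\begin{align} \label{eqn-ab}
m_\chi h_{\chi_0} = a\, h_\chi, \qquad
m_{\chi^{-1}} h_\chi = b\, h_{\chi_0}.
\end{align}
On this open set $Z_\chi = \divr(a)$. The first equation reads
$h_\chi = m_\chi a^{-1} h_{\chi_0}$, which proves (\ref{item-rebuild}).
The product of the two gives $ab = m_\chi m_{\chi^{-1}}$, which proves
(\ref{item-bound}).

For (\ref{item-invariant}), equivalent families are certainly locally
isomorphic. A local isomorphism takes $h_{\chi_0}$ and $h_\chi$ to
generators which satisfy \eqref{eqn-ab} with the same $a$, so locally
isomorphic families have the same $Z_\chi$. Finally, by
(\ref{item-rebuild}), multiplication in $K(\C^n)$ gives a
$(G,R)$-equivariant isomorphism
\begin{align} \label{eqn-normal-form}
\cF \otimes \cF_{\chi_0}^{-1} \xrightarrow{\ \sim\ }
\bigoplus_\chi m_\chi\, \cO_Y(Z_\chi) \subset K(\C^n).
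\end{align}
The target depends only on the $Z_\chi$, so deformations with the same
$Z_\chi$ are equivalent.
\end{proof}

\begin{cor}[Finiteness] \label{cor-finite}
Deformations across $Y$ fall into finitely many equivalence classes.
\end{cor}

\begin{proof}
A class is determined by the $N$ integral divisors $Z_\chi$, and only
finitely many integral divisors lie between $0$ and
$\divr(m_\chi m_{\chi^{-1}})$.
\end{proof}

\section{Classification} \label{section-classification}

\subsection{$G$-Weil Divisors}

If $f \in K(\C^n)$ is non-zero and homogeneous, then $f^N \in K^*$. Put
\begin{align*}
(f) = \tfrac{1}{N} \divr(f^N) = \sum_P v_P(f)\, P,
\end{align*}
a finite sum over the prime divisors $P$ of $Y$. Then
$(ff') = (f) + (f')$, and $(f) = \divr(f)$ for $f \in K^*$. If
$f \in R$, then $f^N$ is regular on $Y$ and so $(f) \geq 0$.

\begin{defn} \label{defn-weil}
A \emph{$\chi$-Weil divisor} is a $\mathbb{Q}$-divisor $D$ on $Y$,
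labelled by $\chi$, such that $D - (m_\chi)$ is integral. For such a
divisor we set
\begin{align*}
\cL(-D) = m_\chi\, \cO_Y\bigl((m_\chi) - D\bigr) \subset K_\chi.
\end{align*}
\end{defn}

The sheaf $\cL(-D)$ is invertible, and its generators on an open set are
the $h \in K_\chi$ with $(h) = D$ on that set. In particular it
determines $D$. As $K_\chi = K m_\chi$, neither notion depends on the
choice of $m_\chi$, and both agree with those of \cite[\S2]{Log03}.

\subsection{The Inequalities}

\begin{lemma} \label{lemma-reductor}
Let a $\chi$-Weil divisor $D_\chi$ be given for each $\chi$. Then
$\bigoplus_\chi \cL(-D_\chi)$ is a deformation if and only if
\begin{align} \label{eqn-reductor}
D_\chi + (f) - D_{\chi\rho(f)} \geq 0
\end{align}
for every $\chi$ and every non-zero homogeneous $f \in R$.
\end{lemma}

\begin{proof}
By \eqref{eqn-subsheaf}, the sum is a deformation if and only if it is
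stable under all such $f$. In terms of local generators $h_\chi$, this
asks for the functions $f h_\chi / h_{\chi\rho(f)} \in K^*$ to be
regular. Their divisors are the left-hand sides of \eqref{eqn-reductor}.
\end{proof}

\begin{exmpl}
The conditions \eqref{eqn-reductor} can be solved one prime divisor at a
time, and it is enough to take for $f$ the coordinates. Let
$G = \frac18(1,2,5)$, so that the coordinates $x,y,z$ have weights
$\chi_1,\chi_2,\chi_5$. On a crepant toric resolution let $P$ be the
divisor at which they have valuations $\frac58,\frac28,\frac18$. Write
$d_k$ for the coefficient of $P$ in $D_{\chi_k}$, and take $d_0 = 0$.

The map $z\colon \cF_{\chi_k} \to \cF_{\chi_{k+5}}$ vanishes along $P$ to
order $d_k + \frac18 - d_{k+5}$. These eight maps form a cycle, whose
composite $z^8$ vanishes to order one. So exactly one of them vanishes
along $P$, and the choice of it determines all the $d_k$. Each of the
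eight choices solves \eqref{eqn-reductor} at $P$, since $x$ and $y$ have
the same weights and valuations as $z^5$ and $z^2$. Seven of these
solutions are listed under $E_7$ in \cite[\S4.5]{Log03}. The remaining
one is $\frac18(0,-3,-6,-1,-4,1,-2,-5)$.
\end{exmpl}

\subsection{Bounds}

For non-zero $f \in R_\chi$, the numbers $v_P(f)$ are non-negative and
lie in $v_P(m_\chi) + \mathbb{Z}$. They therefore have a minimum, which
is between $0$ and $v_P(m_\chi)$. It follows that
\begin{align*}
M_\chi = \sum_P \Bigl( \min_{0 \neq f \in R_\chi} v_P(f) \Bigr) P
\end{align*}
is a finite sum and a $\chi$-Weil divisor. It depends only on $G$, $Y$
and $\chi$.

\begin{lemma} \label{lemma-bounds}
If $\{D_\chi\}$ satisfies \eqref{eqn-reductor} and $D_{\chi_0} = 0$, then
$M_\chi \geq D_\chi \geq -M_{\chi^{-1}}$.
\end{lemma}

\begin{proof}
Take non-zero $f \in R_\chi$ and $f' \in R_{\chi^{-1}}$. Applied to the
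pairs $(\chi_0, f)$ and $(\chi, f')$, condition \eqref{eqn-reductor}
gives $(f) \geq D_\chi \geq -(f')$. Now minimise $v_P(f)$ and $v_P(f')$
at each $P$.
\end{proof}

\begin{remark*}
As in \cite[\S4.5]{Log03}, both bounds are attained, so that deformations
always exist. Indeed $M_{\chi_0} = 0$, and the inclusion
$f R_\chi \subset R_{\chi\rho(f)}$ gives
$M_\chi + (f) \geq M_{\chi\rho(f)}$. This is \eqref{eqn-reductor} for
$D_\chi = M_\chi$. With $(\chi\rho(f))^{-1}$ in place of $\chi$, it is
\eqref{eqn-reductor} for $D_\chi = -M_{\chi^{-1}}$.
\end{remark*}

\subsection{Summary}

It remains to make the change of variable.

\begin{theorem}[Logvinenko] \label{theorem-classification}
Let $G \subset \gl_n(\C)$ be finite and abelian, and let $Y$ be a
resolution of $\C^n/G$. The assignment
$\{D_\chi\} \mapsto \bigoplus_\chi \cL(-D_\chi)$ is a bijection from the
sets $\{D_\chi\}_{\chi \in G^\vee}$ of $\chi$-Weil divisors satisfying
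\eqref{eqn-reductor} to the isomorphism classes of deformations of the
generic orbit across $Y$.

Exactly one family in each equivalence class has $D_{\chi_0} = 0$, and
for this family $M_\chi \geq D_\chi \geq -M_{\chi^{-1}}$. There are
finitely many equivalence classes.
\end{theorem}

\begin{proof}
Let $\cF \subset K(\C^n)$ be a deformation. Its invariant part is an
invertible subsheaf of $K$, say $\cF_{\chi_0} = \cO_Y(-E)$. By
Proposition \ref{prps-zeroes}(\ref{item-rebuild}) we have
$\cF_\chi = m_\chi \cO_Y(Z_\chi - E) = \cL(-D_\chi)$, where
\begin{align} \label{eqn-change}
D_\chi = E + (m_\chi) - Z_\chi, \qquad
\text{and in particular } D_{\chi_0} = E.
\end{align}
The sheaf $\cF_\chi$ determines $D_\chi$, and Lemma \ref{lemma-reductor}
says exactly which sets $\{D_\chi\}$ occur. This gives the bijection.

The target of \eqref{eqn-normal-form} is a deformation equivalent to
$\cF$, and it has $E = 0$. By \eqref{eqn-change}, a deformation with
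$E = 0$ is determined by its divisors $Z_\chi$. These depend only on its
equivalence class, by Proposition
\ref{prps-zeroes}(\ref{item-invariant}), so it is the only one in that
class. The bounds are Lemma \ref{lemma-bounds}, and finiteness is
Corollary \ref{cor-finite}.
\end{proof}

\begin{remark*}
The version in \cite[Theorem 4.1]{Log08b} differs in three respects. It
concerns gnat-families, which is covered by Proposition \ref{prps-gnat}.
It takes equivalence to mean local isomorphism, which is covered by
Proposition \ref{prps-zeroes}(\ref{item-invariant}). Lastly it forgets
$\iota$, and asserts that $\{D_\chi\}$ and $\{D'_\chi\}$ give isomorphic
families if and only if $D'_\chi - D_\chi = \divr(u)$ for some
$u \in K^*$ and all $\chi$. Given such a $u$, multiplication by it is an
isomorphism. Conversely, isomorphic families have the same $Z_\chi$, so
$D'_\chi - D_\chi = E' - E$ by \eqref{eqn-change}. This divisor is
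principal because $\cO_Y(-E) \simeq \cO_Y(-E')$.
\end{remark*}

\begin{thebibliography}{EHNSS22}

\bibitem[BKR01]{BKR01}
T.~Bridgeland, A.~King, and M.~Reid, \emph{The McKay correspondence as an
equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14}
(2001), 535--554.

\bibitem[CI04]{CI04}
A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived
categories by variation of GIT quotient}, Duke Math. J. \textbf{124}
(2004), 259--307.

\bibitem[CL09]{CL09}
S.~Cautis and T.~Logvinenko, \emph{A derived approach to geometric McKay
correspondence in dimension three}, J. Reine Angew. Math. \textbf{636}
(2009), 193--236.

\bibitem[EHNSS22]{EHNSS22}
Y.~El~Maazouz, M.~A. Hahn, G.~Nebe, M.~Stanojkovski, and B.~Sturmfels,
\emph{Orders and polytropes: matrix algebras from valuations}, Beitr.
Algebra Geom. \textbf{63} (2022), 515--531.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Springer-Verlag, 1977.

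\bibitem[Log03]{Log03}
T.~Logvinenko, \emph{Families of $G$-constellations over resolutions of
quotient singularities}, arXiv:math/0305194 (2003); published in
Taiwanese J. Math. \textbf{29} (2025), 1543--1581. Our references are to
the arXiv text.

\bibitem[Log08a]{Log08a}
T.~Logvinenko, \emph{Derived McKay correspondence via pure-sheaf
transforms}, Math. Ann. \textbf{341} (2008), 137--167.

\bibitem[Log08b]{Log08b}
T.~Logvinenko, \emph{Natural $G$-constellation families}, Doc. Math.
\textbf{13} (2008), 803--823; arXiv:math/0601014.

\bibitem[Nak01]{Nak01}
I.~Nakamura, \emph{Hilbert schemes of abelian group orbits}, J. Algebraic
Geom. \textbf{10} (2001), 757--779.

\bibitem[Ple83]{Ple83}
W.~Plesken, \emph{Group rings of finite groups over $p$-adic integers},
Lecture Notes in Math., vol. 1026, Springer-Verlag, 1983.

\bibitem[Yam22]{Yam22}
R.~Yamagishi, \emph{Moduli of $G$-constellations and crepant resolutions
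I: the abelian case}, arXiv:2209.11900 (2022).

\end{thebibliography}
\end{document}
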